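\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Lie}{{\mathcal L}ie}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\GC}{{\mathsf{GC}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bullet}
\newcommand{\lon}{\longrightarrow}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[$GRT$ and Poisson cohomology via an extra dimension]
{The action of the Grothendieck-Teichm\"uller group\\ on Poisson cohomology
via one extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\large
\section{\bf Introduction}
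}

By the work of Kontsevich \cite{Ko1} and Willwacher \cite{Wi}, an element $\ga$ of the
Grothendieck-Teichm\"uller group $GRT=\exp(\grt)$ determines, up to homotopy, a
$\Lie_\infty$ automorphism of the Schouten algebra $\cT_{poly}(\R^d)$. Jost \cite{J}
extended the construction to every smooth manifold $M$. Thus $\ga$ takes a formal Poisson
structure $\pi$ on $M$ to another one, $\ga(\pi)$, defined up to gauge equivalence. The
tangent map of the automorphism at $\pi$ identifies the Poisson cohomology
$$
H^\bu(M,\pi):=H^\bu\left(\cT_{poly}(M)[[\hbar]],\ d_\pi=[\pi,\ ]\right)
$$
with $H^\bu(M,\ga(\pi))$ as a Lie algebra. Alm and Merkulov \cite{AM} discovered that the
action of $GRT$ also respects the wedge product, which plays no part in the definition of a
$\Lie_\infty$ morphism. In this note we give a short proof of their result, in the
following form.

\medskip

{\bf Main Theorem}. {\em For every smooth manifold $M$, every formal Poisson structure
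$\pi$ on $M$ and every $\ga\in GRT$, the tangent map of the action of $\ga$ induces an
isomorphism
$$
F^\ga: H^\bu(M,\pi)\lon H^\bu(M,\ga(\pi))
$$
of unital graded associative $\R[[\hbar]]$-algebras. It preserves the Schouten bracket as
well.}

\medskip

The reason is that {\em the wedge product in dimension $d$ is a Schouten bracket in
dimension $d+1$}. If $t$ is the extra coordinate and $\theta=\p/\p t$, then
$$
a\wedge b=[\theta a,\, tb]\,\big|_{t=\theta=0}
$$
for all polyvector fields $a,b$ on $\R^d$. The automorphism attached to $\ga$ is given by
the same graphs in all dimensions. Its tangent map at $\pi$, computed on $\R^{d+1}$,
commutes with multiplication by $t$ and $\theta$, because $\pi$ does not depend on them.
Since it preserves brackets up to homotopy, it preserves products up to homotopy.

\smallskip

The proof in \cite{AM} goes through the deformation complex of homotopy non-commutative
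Gerstenhaber structures, and depends on the computation of the cohomology of the operad of
graphs \cite{LV}. Dolgushev, Rogers and Willwacher \cite[Theorem 7.1]{DRW} proved an
infinitesimal analogue for the sheaf cohomology of polyvector fields on a smooth variety,
by relating the graph complex to the deformation complex of the Gerstenhaber operad. The
prototype of such statements is Kontsevich's theorem on cup products \cite[\S 8]{Ko2},
which rests on integrals over configuration spaces. The argument below uses none of these
tools. We quote \cite{Wi} only to say how $GRT$ acts on $\R^d$, and \cite{D,J,Y} only to
pass from $\R^d$ to $M$; this passage is made, as in \cite{AM}, with a Fedosov resolution.

\smallskip

Two ingredients have precedents. The formula for $a\wedge b$ above is a case of the usual
formula for the bracket in a tensor product of Gerstenhaber algebras; we have not seen it
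applied to this problem. The homotopy which it produces erases an edge between two marked
vertices of a graph. That operation occurs, for graph cocycles, in the passage from the
graph complex to $\grt$ in \cite{Wi,RW}. The other results of \cite{AM}, such as the no-go
theorem and the construction of exotic homotopy associative structures, are neither used
nor reproved here.

\subsection{Some notation}
The ground field is $\R$, a $p$-vector field has degree $p$, and the Koszul sign rule is
in force. From now on the wedge product is written as juxtaposition. The Schouten bracket
has degree $-1$ and is normalized to be graded symmetric, see (\ref{bracket}), so
Maurer-Cartan elements have degree $2$. A {\em formal Poisson structure}\, is a bivector
$\pi\in\hbar\cT_{poly}(M)[[\hbar]]$ with $[\pi,\pi]=0$.\footnote{As in \cite[\S 5]{AM}, an
ordinary Poisson structure is first multiplied by $\hbar$. Using the differential
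$\hbar^{-1}d_\pi$ instead of $d_\pi$ replaces $H^\bu(M,\pi)$ by its quotient by the kernel
of multiplication by $\hbar$, so the theorem holds in that normalization too.}
In a list of arguments, $\al^n$ stands for $n$ copies of $\al$.

\bigskip

{\large
\section{\bf Universal automorphisms of the Schouten algebra}
}

This section recalls standard material and fixes the signs.

\subsection{Graphs as operators}\label{sec: graphs}
In order to treat affine spaces and manifolds together, we let $(A_d,\delta)$, $d\geq 1$,
denote either of the following families of dg commutative algebras, with $|x^k|=0$ and
$|\psi_k|=1$:
\begin{itemize}
\item[(a)] $A_d=C^\infty(\R^d)[\psi_1,\ldots,\psi_d][[\hbar]]=\cT_{poly}(\R^d)[[\hbar]]$,
where $x^1,\ldots,x^d$ are the coordinates on $\R^d$ and $\delta=0$;
\item[(b)] $A_d=\Omega(V)[[x^1,\ldots,x^d]][\psi_1,\ldots,\psi_d][[\hbar]]$, where $V$ is
a fixed manifold and $\delta$ is its de Rham differential.
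\end{itemize}
An element is {\em small}\, if each of its terms contains $\hbar$ or a differential form
of positive degree. Power series in small elements converge $\hbar$-adically.

\smallskip

Our graphs have no multiple edges and no tadpoles, so every edge joins two {\em distinct}\,
vertices. A graph $\Ga$ with vertices $1,\ldots,n$ and ordered edges $e_1,\ldots,e_l$ acts
on $A_d$ by
$$
\Ga(a_1,\ldots,a_n):=\mu\,\Delta_{e_1}\cdots\Delta_{e_l}(a_1\otimes\cdots\otimes a_n).
$$
Here $\mu$ is the multiplication and
\begin{equation}\label{Delta}
\Delta_{\{i,j\}}:=\sum_{k=1}^d\left(\p^{(i)}_{\psi_k}\p^{(j)}_{x^k}
+\p^{(i)}_{x^k}\p^{(j)}_{\psi_k}\right),
\end{equation}
the superscript indicating the tensor factor which is differentiated. The $\Delta_e$
anticommute with one another. Graph operators are $GL_d$-equivariant; in the graded sense
they commute with $\delta$ and are multilinear over $\R[[\hbar]]$, respectively
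$\Omega(V)[[\hbar]]$. A single edge gives the Schouten bracket,
\begin{equation}\label{bracket}
[a,b]=\sum_{k=1}^d\left(\p_{\psi_k}a\;\p_{x^k}b+(-1)^{|a|}\,\p_{x^k}a\;\p_{\psi_k}b\right).
\end{equation}

\subsection{The action of $GRT$}\label{sec: action}
Kontsevich's graph complex $\GC_2$ is built from connected graphs whose vertices are at
least trivalent, and $H^0(\GC_2)\simeq\grt$ by \cite[Theorem 1.1]{Wi}. Given $\ga\in GRT$,
choose a cocycle representing $\log\ga$. Through the operators above it acts on $A_d$ as a
$\Lie_\infty$ derivation. By definition, $\ga$ acts by the exponential
$U=\{U_n\}_{n\geq 1}$ of this derivation (see \cite[\S 5]{J}). The exponential is computed
by inserting graphs into vertices of graphs, which creates no tadpoles and lowers no
valences. Hence
\begin{itemize}
\item[(U1)] $U_1=\mathrm{id}$, and for $n\geq 2$ the graded symmetric operator $U_n$ is
given by a linear combination, independent of $d$, of graphs with $2n-2$ edges and $n$
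vertices, all at least trivalent;
\item[(U2)] for every $d$, $U$ is a $\Lie_\infty$ morphism from $(A_d,\delta,[\ ,\ ])$ to
itself.
\end{itemize}
These are the only properties of $U$ that we use.

\subsection{The tangent map}\label{sec: tangent}
Put $Q(\xi):=\delta\xi+\frac12[\xi,\xi]$. Let $\al\in A_d$ be a small Maurer-Cartan
element, that is, $|\al|=2$ and $Q(\al)=0$. Set $d_\al:=\delta+[\al,\ ]$ and
\begin{gather}
\be=U(\al):=\sum_{n\geq 1}\frac{1}{n!}U_n(\al^n),\label{beta}\\
F(a):=\sum_{n\geq 0}\frac{1}{n!}U_{n+1}(a,\al^n),\qquad
G(a,b):=\sum_{n\geq 0}\frac{1}{n!}U_{n+2}(a,b,\al^n).\label{FG}
\end{gather}
The operator $F$ is the {\em tangent map}\, of $U$ at $\al$. Property (U2) is the identity
$$
Q(U(\xi))=\sum_{n\geq 0}\frac{1}{n!}U_{n+1}(Q(\xi),\xi^n)
$$
of formal power series in a degree $2$ variable $\xi$. Substitute
$\xi=\al+\epsilon_1a+\epsilon_2b$, where the $\epsilon_i$ are square-zero parameters of the
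appropriate degrees. The coefficients of $1$, $\epsilon_1$ and $\epsilon_1\epsilon_2$ give
the familiar relations $Q(\be)=0$, $d_\be F=Fd_\al$ and
\begin{equation}\label{Lie}
F[a,b]-[Fa,Fb]=d_\be G(a,b)-G(d_\al a,b)-(-1)^{|a|}G(a,d_\al b).
\end{equation}
Every term of $F-\mathrm{id}$ contains the small element $\al$ and differentiates its
argument. Therefore $F$ is invertible, with inverse $\sum_{m\geq 0}(\mathrm{id}-F)^m$, and
$F(1)=1$.

\bigskip

{\large
\section{\bf One extra dimension}
}

\subsection{From brackets to products}
Write $t:=x^{d+1}$ and $\theta:=\psi_{d+1}$, and regard $A_d$ as the subalgebra of
$A_{d+1}$ of elements independent of $t$ and $\theta$. A small Maurer-Cartan element
$\al\in A_d$ remains one in $A_{d+1}$. Let $\tilde F$ and $\tilde G$ be the operators
(\ref{FG}) which it defines on $A_{d+1}$, and put
$$
h(a,b):=\tilde G(\theta a,\,tb)\,\big|_{t=\theta=0},\qquad a,b\in A_d.
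$$

\begin{proposition}\label{prop: key}
For all homogeneous $a,b\in A_d$,
\begin{equation}\label{product}
F(ab)-F(a)F(b)=d_\be h(a,b)+h(d_\al a,b)+(-1)^{|a|}h(a,d_\al b).
\end{equation}
\end{proposition}

\begin{proof}
Evaluate a graph in $A_{d+1}$ with $\al$ at all vertices except possibly the first. Every
edge then has an end at a copy of $\al$. The summand $k=d+1$ of (\ref{Delta})
differentiates both ends of the edge with respect to $t$ or $\theta$, so it contributes
nothing. Hence $\be$ is the same in both dimensions, and for every monomial $p$ in $t$ and
$\theta$
$$
\tilde F(pa)=p\,F(a),\qquad d_\al(pa)=(-1)^{|p|}p\,d_\al a .
$$
There is no sign in the first equality because the graphs in $U$ have an even number of
edges. Next, (\ref{bracket}) gives
$$
[\theta a,\,tb]=ab-t\theta\,[a,b].
$$
Thus relation (\ref{Lie}) in $A_{d+1}$, applied to the pair $(\theta a,tb)$, reads
\begin{multline*}
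F(ab)-F(a)F(b)-t\theta\left(F[a,b]-[Fa,Fb]\right)\\
=d_\be\tilde G(\theta a,\,tb)+\tilde G(\theta\,d_\al a,\,tb)
+(-1)^{|a|}\tilde G(\theta a,\,t\,d_\al b).
\end{multline*}
Now set $t=\theta=0$. This substitution commutes with $d_\be$, because $\be$ is
independent of $t$ and $\theta$, and we obtain (\ref{product}).
\end{proof}

\subsection{The homotopy in terms of graphs}
In $\Ga(\theta a,tb,\al^n)$ the summand $k=d+1$ of (\ref{Delta}) can contribute only on
the edge $\{1,2\}$. A term survives at $t=\theta=0$ only if this summand is used there,
and it sends $\theta a\otimes tb$ to $a\otimes b$. Therefore
\begin{equation}\label{h}
h(a,b)=\sum_{n\geq 0}\frac{1}{n!}U^-_{n+2}(a,b,\al^n),
\end{equation}
where $U^-_{n+2}$ is obtained from $U_{n+2}$ as follows. Graphs without the edge $\{1,2\}$
are discarded. In the others this edge is moved to the last place, with the sign of the
permutation, and then erased.

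\bigskip

{\large
\section{\bf Proof of the main theorem}
}

\subsection{Affine space}
For $M=\R^d$ take $A_d$ of type (a) and $\al=\pi$, so that $\be=\ga(\pi)$ by definition.
By \S\ref{sec: tangent}, $F$ is a unit-preserving isomorphism of the two Poisson
complexes. If $a$ and $b$ are cocycles, the right-hand sides of (\ref{product}) and
(\ref{Lie}) are exact. So the induced map $F^\ga$ preserves the product and the bracket.

\subsection{The Fedosov resolution}
Let $M$ be a manifold of dimension $d$ and let
$$
\cR:=\Omega\big(M,\ \hat S(T^*_M)\otimes\wedge^\bu T_M\big).
$$
Over a chart $V$ the algebra $\cR[[\hbar]]$ is $A_d$ of type (b), with $x^k$ the fibre
coordinates. Changes of chart act on $x$ and $\psi$ through $GL_d$, so all graph
operators, including the product and the bracket, are defined globally. A torsion-free
connection on $M$ determines a differential $D$ on $\cR$ with the following properties
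(\cite{D}; see also \cite[\S\S 3, 4]{J}).
\begin{itemize}
\item[(F1)] Over a chart, $D=\delta+[B,\ ]$, where $B$ is a one-form which is linear in
$\psi$ and satisfies $Q(B)=0$. On the overlap of two charts, the two forms $B$ differ by a
one-form which is bilinear in $x$ and $\psi$.
\item[(F2)] Each $a\in\cT_{poly}(M)$ is the value at $x=0$ of a unique $D$-closed
zero-form $\tau(a)$, and $\tau:(\cT_{poly}(M),0)\to(\cR,D)$ is a quasi-isomorphism of dg
Lie algebras.
\end{itemize}
Since $D$ is a derivation, uniqueness gives $\tau(ab)=\tau(a)\tau(b)$ and $\tau(1)=1$.

\smallskip

Let $\pi$ be a formal Poisson structure on $M$. Over each chart, $\al:=B+\tau(\pi)$ is
small and $Q(\al)=Q(B)+D\tau(\pi)+\frac12\tau[\pi,\pi]=0$. So we have $\be$, $F$, $G$ and
$h$ over each chart.

\begin{lemma}\label{lem: glue}
The element $\om:=\be-B$ and the operators $F$, $G$, $h$ do not depend on the chart.
Moreover, $\om$ is a Maurer-Cartan element of $(\hbar\cR[[\hbar]],D)$.
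\end{lemma}

\begin{proof}
This is the usual gluing argument \cite{D,J}. We have
$\om=\tau(\pi)+\sum_{n\geq 2}\frac1{n!}U_n(\al^n)$. In this sum, as in (\ref{FG}) and
(\ref{h}), $\al$ is placed only at vertices of valence at least three. A change of chart
alters $\al$ by a term bilinear in $x$ and $\psi$, and three derivatives annihilate such a
term. This proves the first claim.

Next, $D\om+\frac12[\om,\om]=Q(\be)-Q(B)=0$. Modulo $\hbar$, the element $\om$ equals
$\sum_{n\geq 2}\frac1{n!}U_n(B^n)$. A graph in $U_n$ has at least $3n/2$ edges, each of
which removes one $\psi$, while $n$ copies of $B$ contain only $n$ of them. So this sum
vanishes.
\end{proof}

\subsection{Arbitrary manifolds}
We recall the definition of $\ga(\pi)$ on $M$. The action of $\ga$ is obtained by twisting
$U$ by $B$ and transporting the resulting automorphism of $(\cR,D)$ to $\cT_{poly}(M)$
along $\tau$ \cite[\S 4]{J}. The twisted automorphism sends $\tau(\pi)$ to
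$U(B+\tau(\pi))-B=\om$. A quasi-isomorphism of dg Lie algebras
$\mathfrak g\to\mathfrak h$ induces a bijection between the gauge classes of Maurer-Cartan
elements of $\hbar\mathfrak g[[\hbar]]$ and of $\hbar\mathfrak h[[\hbar]]$ \cite{Y}, and
$\ga(\pi)$ is any representative of the class corresponding to $\om$. In other words,
$\ga(\pi)$ is a formal Poisson structure such that $\tau(\ga(\pi))$ is gauge equivalent
to $\om$.

\smallskip

Write $D_\eta:=D+[\eta,\ ]$. The gauge equivalence provides an element
$\lambda\in\hbar\cR[[\hbar]]$ of degree $1$ such that $g:=\exp[\lambda,\ ]$ satisfies
$gD_\om=D_{\tau(\ga(\pi))}\,g$. Over a chart we have $D_{\tau(\pi)}=d_\al$ and
$D_\om=d_\be$. We thus obtain maps
\begin{multline*}
H^\bu(M,\pi)\stackrel{\tau}{\lon}H^\bu(\cR[[\hbar]],D_{\tau(\pi)})
\stackrel{F}{\lon}H^\bu(\cR[[\hbar]],D_\om)\\
\stackrel{g}{\lon}H^\bu(\cR[[\hbar]],D_{\tau(\ga(\pi))})
\stackrel{\tau}{\longleftarrow}H^\bu(M,\ga(\pi)),
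\end{multline*}
and each of them is an isomorphism preserving the unit, the product and the bracket:
\begin{itemize}
\item The two maps $\tau$ preserve these operations on cochains. The cone of each is a
complex of the form $C[[\hbar]]$ which is acyclic modulo $\hbar$ by (F2). It is therefore
acyclic, since a primitive of a cocycle can be found order by order in $\hbar$.
\item The map $g$ is the exponential of a degree zero derivation of both the product and
the bracket.
\item The map $F$ is invertible and unital by \S\ref{sec: tangent}. Relations
(\ref{product}) and (\ref{Lie}) hold over every chart, and their terms are globally
defined by Lemma~\ref{lem: glue}. So they hold on $M$, and $F$ preserves both operations
on cohomology.
\end{itemize}
The composite $F^\ga:=\tau^{-1}\circ g\circ F\circ\tau$ is the tangent map of the action
of $\ga$ on $M$, and the Main Theorem is proved. \hfill$\Box$

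\bigskip

\end{document}
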